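\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{crl}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\BCD}{\mathit{BCD}}

\title{Exact accidental bias of Efron's biased coin randomization procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markaryan and Rosenberger [\textit{Ann. Statist.} \textbf{38} (2010) 1546--1567] showed that $2p$ is an eigenvalue of the covariance matrix of the assignments $\bT_n$ under Efron's biased coin design with bias $p$. They conjectured that it is the largest. We prove the conjecture, together with the stronger inequality $E\exp(\bz'\bT_n)\le\exp(p\|\bz\|^2)$, whose constant is best possible for every $n\ge2$. We also find the second largest eigenvalue for all $p$, and the $\lfloor n/2\rfloor$ largest eigenvalues for $p\ge2/3$. The proofs rest on an exact description of the whole randomization sequence: the biased coin design is a permuted block design whose block lengths are independent and have an explicit distribution. The same description gives a Berry--Esseen bound for unconditional randomization tests.
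\end{abstract}

\section{Introduction}

The \textit{biased coin design} of Efron (1971) keeps the two arms of a sequential clinical trial close in size by favoring, at each step, the arm that is behind. It is usually presented as an alternative to the permuted block design, which restores exact balance at the end of every block. One of the criteria that Efron proposed for comparing such procedures is \textit{accidental bias}, the effect of an unobserved covariate on the estimated treatment difference. Its worst-case value under the biased coin, in a trial of given size, is the main subject of this paper.

Write $T_i=1$ or $T_i=-1$ according as patient $i$ receives treatment $A$ or $B$. Put $\bT_n=(T_1,\ldots,T_n)'$, $D_0=0$ and $D_j=T_1+\cdots+T_j$. For $p\in[1/2,1]$ and $q=1-p$, the design $\BCD(p)$ is given by
\[
P(T_j=1\mid T_1,\ldots,T_{j-1})=
\begin{cases}
1/2,&\text{when }D_{j-1}=0,\\
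p,&\text{when }D_{j-1}<0,\\
q,&\text{when }D_{j-1}>0.
\end{cases}
\]
By symmetry $E\bT_n=\mathbf 0$. Let $\bS_n=(\sigma_{ij})$ be the covariance matrix of $\bT_n$, with eigenvalues $\lambda_1(\bS_n)\ge\cdots\ge\lambda_n(\bS_n)$. The accidental bias due to a covariate vector $\bz$ is $E(\bz'\bT_n)^2=\bz'\bS_n\bz$, and its maximum over unit vectors is $\lambda_1(\bS_n)$.

Efron studied the stationary version of the assignment process. He conjectured that the largest eigenvalue of its covariance matrix tends to $1+(p-q)^2$, and Steele (1980) proved this. Markaryan and Rosenberger (2010) treated the actual process, started at $D_0=0$. They obtained the exact distribution of $D_n$ and the entries of $\bS_n$, and showed in their Theorem 4.1 that $2p$ is an eigenvalue of $\bS_n$. The stationary value therefore understates the accidental bias. From numerical evidence they conjectured that
\begin{equation}\label{conj}
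\lambda_1(\bS_n)=2p\qquad\text{for all }n\ge2\text{ and }p\in[1/2,1],
\end{equation}
and they noted that this can be verified directly for $n\le4$. To our knowledge, the conjecture has remained open.

Later work on exact properties of the design has concerned conditioning. Plamadeala and Rosenberger (2012) found conditional distributions and covariances given the group sizes. Johnson (2021) conditioned on final balance and obtained a family of procedures that contains permuted blocks as a special case. As for inference, Smythe and Wei (1983) showed by example that linear rank statistics need not be asymptotically normal under the biased coin; see Hollander and Pe\~na (1988) for the conditional test. For a different, nonsequential procedure, the Gram--Schmidt walk design, Harshaw et al.\ (2024) proved both an eigenvalue bound and a sub-Gaussian bound. It is natural to ask for the same two guarantees here.

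In this paper we prove \eqref{conj} and strengthen it to the sharp inequality
\begin{equation}\label{subg}
E\exp(\bz'\bT_n)\le\exp(p\|\bz\|^2),\qquad \bz\in\mathbb R^n.
\end{equation}
In Section \ref{sec2} we show that the $\BCD(p)$ is exactly a permuted block design with random block lengths, and we deduce a new form of $\bS_n$. Section \ref{sec3} discusses computation. In Section \ref{sec4} we determine the top of the spectrum of $\bS_n$, establish \eqref{subg}, and bound the error of the normal approximation to randomization tests. Section \ref{sec5} concludes. The proofs are in Appendices \ref{appA}--\ref{appD}.

\section{Exact distribution of $\bT_n$ and $\bS_n$}\label{sec2}

The following conventions are in force throughout.
\begin{enumerate}
\item We put $\delta=p-q$, so that $2p=1+\delta$, $2q=1-\delta$ and $4pq=1-\delta^2$.
\item Unless stated otherwise, $1/2<p<1$. The probabilities of $\bT_n$ are polynomials in $p$, so \eqref{conj} and \eqref{subg} extend to the endpoints by continuity.
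\item Vectors in $\mathbb R^n$ are extended by zeros to all indices $i>n$.
\item A \textit{permuted block} of length $2k$ is a vector drawn uniformly from the $\binom{2k}{k}$ elements of $\{-1,1\}^{2k}$ whose coordinates sum to zero.
\end{enumerate}

The first theorem describes the joint distribution of all the assignments.

\begin{theorem}\label{thm:blocks}
Let $L_1,L_2,\ldots$ be independent, with
\begin{equation}\label{bk}
P(L_r=2k)=b_k:=\frac{\delta}{2}\binom{2k}{k}p^kq^{k-1},\qquad k=1,2,\ldots.
\end{equation}
Given these lengths, concatenate independent permuted blocks of lengths $L_1,L_2,\ldots$. The resulting infinite sequence has the same distribution as the sequence $T_1,T_2,\ldots$ of the $\BCD(p)$.
\end{theorem}

\begin{proof}See Appendix \ref{appA}.\end{proof}

The blocks are obtained by declaring each return to balance to be the end of a block with probability $\delta$. Randomly marking the visits to a state is a familiar device. It appears in the splitting of Markov chains [Athreya and Ney (1978), Nummelin (1978)] and in the expansion of pinning models over the set of pinned sites [e.g., Bolthausen and Velenik (2001)]. The point here is that the particular probability $\delta$ makes all balanced sequences of a given length equally likely. We have not found this observation in the literature on the biased coin.

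From now on the design and its blocks are defined on one probability space. For $k\ge1$ and $m\ge0$, let
\begin{equation}\label{fg}
f_k=\frac1k\binom{2k-2}{k-1}p^kq^{k-1},\qquad g_m=\sum_{k>m}f_k .
\end{equation}
Then $b_k=\delta(2k-1)f_k$, and $g_0=1$ by Lemma \ref{lem:ren}. Let $v_s$ be the probability that a block begins with patient $2s+1$. The same lemma gives
\begin{equation}\label{vs}
v_0=1,\qquad v_s=\frac{\delta(\delta+qg_s)}{p}\quad(s\ge1).
\end{equation}
Let $\mathcal I$ be the family of intervals $I=\{2s+1,\ldots,2s+2k\}$ with $s\ge0$ and $k\ge1$. Such an interval is a block with probability $\pi_I=v_sb_k$. Finally, define
\begin{equation}\label{mu}
\mu_m=1+\delta^2+2q\delta\,g_{m-1},\qquad m=1,2,\ldots.
\end{equation}
This sequence decreases strictly from $\mu_1=2p$ to the Efron--Steele value $1+\delta^2$.

\begin{theorem}\label{thm:cov}
For $1\le i<j\le n$,
\begin{equation}\label{sigma}
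\sigma_{ij}=-\delta\sum_{s=0}^{\lceil i/2\rceil-1}v_s\,g_{\lceil j/2\rceil-s-1}<0.
\end{equation}
Moreover, for every $\bz\in\mathbb R^n$,
\begin{equation}\label{quad}
\bz'\bS_n\bz=\sum_{i=1}^n\mu_{\lceil i/2\rceil}z_i^2-\sum_{I\in\mathcal I}\frac{\pi_I}{|I|-1}\Bigl(\sum_{i\in I}z_i\Bigr)^2 .
\end{equation}
\end{theorem}

\begin{proof}See Appendix \ref{appA}.\end{proof}

Formula \eqref{sigma} is an alternative to Corollary 2.1 of Markaryan and Rosenberger (2010). It makes visible their observation that the off-diagonal $2\times2$ submatrices of $\bS_n$ are constant. Formula \eqref{quad} writes $\bS_n$ as a diagonal matrix minus a positive semidefinite one, and this settles their conjecture.

\begin{crl}\label{crl:conj}
For all $n\ge2$ and $p\in[1/2,1]$, the maximum eigenvalue of $\bS_n$ is $2p$.
\end{crl}

Indeed, \eqref{quad} gives $\bz'\bS_n\bz\le\mu_1\|\bz\|^2$, with equality for $\bz=(1,-1,0,\ldots,0)'$.

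\section{Computational considerations}\label{sec3}

No large binomial coefficients are needed to evaluate these formulas. The numbers in \eqref{fg} satisfy
\[
f_1=p,\qquad f_{k+1}=\frac{2(2k-1)}{k+1}\,pq\,f_k,\qquad g_0=1,\qquad g_k=g_{k-1}-f_k,
\]
and $v_s$ and $\mu_m$ then follow from \eqref{vs} and \eqref{mu}. For a fixed column $j$, the entries \eqref{sigma} are partial sums of a single sequence of terms of one sign. Hence all of $\bS_n$ is obtained in $O(n^2)$ arithmetic operations.

\section{Applications to clinical trials}\label{sec4}

We apply the results of Section \ref{sec2} to three questions about a linear form in the assignments: its largest variance, its tails, and its distance from normality.

\subsection{Accidental bias}

Corollary \ref{crl:conj} gives the worst case. The next theorem identifies the covariate that attains it, and the eigenvalues that come next. Let $\mathbf e_i$ be the $i$th coordinate vector, and put $\kappa=4pq(1+p\delta)$.

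\begin{theorem}\label{thm:spec}
Let $n\ge2$. The following hold for the $\BCD(p)$.
\begin{enumerate}
\item For $1\le m\le\lfloor n/2\rfloor$, the vector $\mathbf e_{2m-1}-\mathbf e_{2m}$ is an eigenvector of $\bS_n$ with eigenvalue $\mu_m$. If $n$ is even, the other $n/2$ eigenvalues are at most $\kappa$.
\item If $m\le\lfloor n/2\rfloor$ and $\mu_m\ge\kappa$, then $\lambda_m(\bS_n)=\mu_m$.
\item The eigenvalue $2p$ is simple, and $\lambda_2(\bS_n)=2p(1-q\delta)$ for all $n\ge4$.
\item If $p\ge2/3$, then $\lambda_m(\bS_n)=\mu_m$ for every $m\le\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}See Appendix \ref{appB}.\end{proof}

Table \ref{tab} lists some values. Up to sign, the only least favorable unit covariate is the contrast between the first two patients. At least $\lfloor n/2\rfloor$ eigenvalues exceed the stationary value $1+\delta^2$, but the excess $\mu_m-1-\delta^2$ decays geometrically in $m$. By \eqref{quad}, a unit covariate that vanishes on the first $2m$ patients has accidental bias at most $\mu_{m+1}$.

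\begin{table}[ht]
\centering
\caption{The eigenvalues $\mu_m$, their limit, and the bound $\kappa$}\label{tab}
\medskip
\begin{tabular}{ccccccc}
\hline
$p$&$\mu_1$&$\mu_2$&$\mu_3$&$\mu_4$&$1+\delta^2$&$\kappa$\\
\hline
0.6&1.200&1.104&1.081&1.070&1.040&1.075\\
$2/3$&1.333&1.185&1.152&1.138&1.111&1.086\\
0.7&1.400&1.232&1.197&1.182&1.160&1.075\\
0.8&1.600&1.408&1.377&1.367&1.360&0.947\\
0.9&1.800&1.656&1.643&1.641&1.640&0.619\\
\hline
\end{tabular}
\end{table}

\subsection{Probability of a large covariate imbalance}

Accidental bias is an average over randomization sequences, whereas a trial uses only one sequence. The following theorem shows that the constant $2p$ also controls the chance of drawing a bad one.

\begin{theorem}\label{thm:subg}
For all $n\ge1$, $p\in[1/2,1]$ and $\bz\in\mathbb R^n$,
\[
E\exp(\bz'\bT_n)\le\exp(p\|\bz\|^2).
\]
For each $n\ge2$ and each $p$, the constant $p$ in the exponent cannot be reduced.
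\end{theorem}

\begin{proof}See Appendix \ref{appC}.\end{proof}

Markov's inequality, applied to $\exp(\pm t\,\bz'\bT_n/(2p))$, gives the tail bound.

\begin{crl}\label{crl:tail}
If $\|\bz\|=1$ and $t>0$, then $P(|\bz'\bT_n|\ge t)\le2\exp\{-t^2/(4p)\}$.
\end{crl}

\begin{Remark}
Expanding Theorem \ref{thm:subg} to second order at $\bz=\mathbf 0$ recovers the upper bound in \eqref{conj}. At $p=1/2$ the theorem is the classical bound for independent signs. Khintchine-type inequalities for a single permuted block were studied by Spektor (2016). The standard device of splitting a block into randomly matched pairs, combined with Theorem \ref{thm:blocks}, gives only $\exp(\|\bz\|^2)$ for every $p$. To reach the constant $p$ we use a bound for one block that is exact to second order when the coefficients sum to zero (Lemma \ref{lem:block}), and we let the long blocks compensate for the short ones.
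\end{Remark}

\subsection{Randomization tests}

A linear rank statistic has the form $W_n=\sum_{i=1}^na_iT_i$, where the scores $a_i$ are held fixed under the randomization null hypothesis. Central limit theorems for other procedures are usually stated in terms of the size of the scores; see Smythe and Wei (1983) and Skorniakov (2017). For the biased coin the relevant quantities are the differences
\[
d_i=a_i-a_{i+1}\quad(1\le i<n),\qquad d_n=a_n,
\]
because $W_n=\sum_id_iD_i$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:be}
There is a constant $C_p$, depending only on $p\in(1/2,1)$, such that for all $n$ and all scores that are not all zero,
\begin{equation}\label{varb}
\delta^3pq\sum_{i=1}^nd_i^2\le\Var(W_n)\le C_p\sum_{i=1}^nd_i^2
\end{equation}
and
\begin{equation}\label{be}
\sup_x\Bigl|P\Bigl(W_n\le x\sqrt{\Var(W_n)}\Bigr)-\Phi(x)\Bigr|\le C_p\,\frac{\sum_i|d_i|^3}{(\sum_id_i^2)^{3/2}} .
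\end{equation}
In particular, $W_n$ is asymptotically normal whenever $\max_id_i^2/\sum_id_i^2\to0$.
\end{theorem}

\begin{proof}See Appendix \ref{appD}.\end{proof}

For example, let the scores be the centered ranks, so that $|d_i|\le n$. If the responses are a realization of an i.i.d.\ sequence with a continuous distribution, then $n^{-3}\sum_id_i^2\to1/6$ almost surely, by the Glivenko--Cantelli theorem and the strong law. The error in \eqref{be} is then $O(n^{-1/2})$.

If instead the responses increase with the order of entry, then $W_n=\frac{n-1}{2}D_n-\sum_{i<n}D_i$. The last sum has variance $O(n)$ by \eqref{varb}. Thus $2W_n/n-D_n\to0$ in probability, and normality fails because $D_n$ is integer valued with bounded variance. The two examples have the same set of scores and differ only in their order.

\section{Conclusions}\label{sec5}

Efron's procedure is a permuted block design whose block lengths follow \eqref{bk} and are never disclosed. Its worst-case accidental bias is exactly $2p$ at every sample size $n\ge2$, and the same number is its optimal sub-Gaussian variance parameter. A trialist who will tolerate a worst-case accidental bias of $\Lambda\in[1,2]$ may therefore use any $p\le\Lambda/2$, and no larger $p$.

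Some questions remain. We have no closed form for the other $\lceil n/2\rceil$ eigenvalues of $\bS_n$. Theorem \ref{thm:be} concerns the unconditional test only, its constant is not explicit, and we do not claim that its condition for asymptotic normality is necessary.

\appendix

\section{Proofs of Theorems \ref{thm:blocks} and \ref{thm:cov}}\label{appA}

Put $R(w)=\sqrt{1-4pqw}$ for $0\le w\le1$, so that $R(1)=\delta$. The binomial series gives
\begin{equation}\label{gf}
\sum_{k\ge1}b_kw^k=\frac{\delta}{2q}\Bigl(\frac1{R(w)}-1\Bigr),\qquad
\sum_{k\ge1}f_kw^k=\frac{1-R(w)}{2q}.
\end{equation}
Both sums equal $1$ at $w=1$.

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Run the $\BCD(p)$. Independently of it and of each other, mark the times $j\ge1$ with probability $\delta$. Call $j$ a \textit{cut} if it is marked and $D_j=0$. Let $L$ be the first cut.

Fix $\mathbf t\in\{-1,1\}^{2k}$ with sum zero, and let $r$ be the number of times in $\{1,\ldots,2k\}$ at which its partial sum vanishes. Along $\mathbf t$, exactly $k$ steps decrease $|D_j|$, and each has probability $p$. The other $k$ steps increase $|D_j|$. Of these, $r$ start from zero and have probability $1/2$, and $k-r$ have probability $q$. Hence
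\[
P(\bT_{2k}=\mathbf t)=2^{-r}p^kq^{k-r}.
\]
Given $\bT_{2k}=\mathbf t$, we have $L=2k$ exactly when the first $r-1$ returns to zero are unmarked and the last is marked. This has probability $(2q)^{r-1}\delta$. Therefore
\[
P(\bT_{2k}=\mathbf t,\ L=2k)=\frac\delta2\,p^kq^{k-1},
\]
which does not depend on $\mathbf t$. It follows that $P(L=2k)=b_k$, and that given $L=2k$ the vector $\bT_{2k}$ is a permuted block. By \eqref{gf}, $L$ is finite almost surely.

Now $L$ is a stopping time for the assignments and marks together, and $D_L=0$. By the strong Markov property, the assignments and marks after time $L$ form an independent copy of the whole process. The segments between successive cuts are therefore independent and identically distributed.
\end{proof}

\begin{lem}\label{lem:ren}
Let $u_s=P(D_{2s}=0)$. Then $g_0=1$ and $u_s=(\delta+qg_s)/p$ for $s\ge0$, and \eqref{vs} holds. The sequence $v_s$ decreases to $v_\infty=\delta^2/p$, and $\sum_{s\ge0}(v_s-v_\infty)<\infty$.
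\end{lem}

\begin{proof}
We have $g_0=1$ by \eqref{gf}. For $s\ge1$, time $2s$ is a cut with probability $v_s=\delta u_s$, while $v_0=u_0=1$. Thus the generating functions of the two sequences satisfy $V(w)=2q+\delta U(w)$. For $w<1$, the renewal equation, \eqref{gf} and the identity $R^2-\delta^2=4pq(1-w)$ give
\[
V(w)=\frac{1}{1-\sum_kb_kw^k}=\frac{2qR}{R-\delta}=\frac{R(R+\delta)}{2p(1-w)}.
\]
Consequently
\[
U(w)=\frac{\delta+R}{2p(1-w)}=\frac{p-q\sum_kf_kw^k}{p(1-w)}.
\]
Comparing coefficients gives $u_s=\{p-q(1-g_s)\}/p$. The last assertions hold because $v_1=\delta p<1$ and $g_s$ decreases to zero geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Condition on the partition into blocks. All assignments have mean zero, and assignments in different blocks are independent. Two assignments in one block of length $2k$ have covariance $-1/(2k-1)$, since the coordinates are exchangeable and sum to zero. Hence, for $i<j$,
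\begin{equation}\label{pair}
\sigma_{ij}=-\sum_{I\ni i,j}\frac{\pi_I}{|I|-1}.
\end{equation}
For $I=\{2s+1,\ldots,2s+2k\}$ the summand is $\delta v_sf_k$. This interval contains $i$ and $j$ exactly when $s\le\lceil i/2\rceil-1$ and $k\ge\lceil j/2\rceil-s$. Summing over $k$ proves \eqref{sigma}.

Next we compute $\sigma_{2m-1,2m}$ in a second way. If $D_{2m-2}=0$, the conditional mean of $T_{2m-1}T_{2m}$ is $-\delta$. Otherwise $|D_{2m-2}|\ge2$. Both assignments are then made independently with the same biased coin, and the conditional mean is $\delta^2$. By Lemma \ref{lem:ren},
\begin{equation}\label{muu}
1-\sigma_{2m-1,2m}=1+\delta u_{m-1}-\delta^2(1-u_{m-1})=4pq+2p\delta u_{m-1}=\mu_m .
\end{equation}
An interval of $\mathcal I$ contains $2m-1$ if and only if it contains $2m$. So \eqref{pair} and \eqref{muu} give
\[
\sum_{I\ni i}\frac{\pi_I}{|I|-1}=\mu_{\lceil i/2\rceil}-1 .
\]
On the right-hand side of \eqref{quad}, the coefficient of $z_i^2$ is therefore $1$. The coefficient of $z_iz_j$, $i<j$, is $2\sigma_{ij}$ by \eqref{pair}. This proves \eqref{quad}.
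\end{proof}

\section{Proof of Theorem \ref{thm:spec}}\label{appB}

\textit{Part 1.} By \eqref{quad}, $\bS_n$ is the diagonal matrix with entries $\mu_{\lceil i/2\rceil}$ minus a linear combination of the matrices $\mathbf 1_I\mathbf 1_I'$. Here $\mathbf 1_I$ is the indicator vector of $I\cap\{1,\ldots,n\}$. For $2m\le n$, the vector $\mathbf e_{2m-1}-\mathbf e_{2m}$ is orthogonal to every $\mathbf 1_I$. It is therefore an eigenvector with eigenvalue $\mu_m$.

Let $n$ be even. The orthogonal complement of these eigenvectors is invariant under $\bS_n$, and it consists of the vectors with $z_{2m-1}=z_{2m}=y_m$ for all $m$. In the second sum of \eqref{quad}, keep only the intervals of length two. Since $b_1=p\delta$,
\[
\bz'\bS_n\bz\le\sum_{m=1}^{n/2}2y_m^2\,(\mu_m-2p\delta v_{m-1}).
\]
The factor in parentheses equals $4pq$ for $m=1$. For $m\ge2$, by \eqref{muu} and $u_{m-1}\le u_1=p$, it equals
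\[
4pq+2p\delta(1-\delta)u_{m-1}=4pq(1+\delta u_{m-1})\le\kappa .
\]
Thus $\bz'\bS_n\bz\le\kappa\|\bz\|^2$ on the complement.

\textit{Part 2.} For even $n$ this follows from Part 1, because $\mu_m$ is decreasing. For odd $n$, Part 1 gives $\lambda_m(\bS_n)\ge\mu_m$. Also $\bS_n$ is a principal submatrix of $\bS_{n+1}$, so Cauchy interlacing gives $\lambda_m(\bS_n)\le\lambda_m(\bS_{n+1})=\mu_m$.

\textit{Part 3.} By \eqref{muu}, $\mu_2=4pq+2p^2\delta=2p(1-q\delta)$, and $\mu_2-\kappa=2p^2\delta^2>0$. Part 2 gives $\lambda_2(\bS_n)=\mu_2<2p$ for $n\ge4$. For $n=2,3$, interlacing gives $\lambda_2(\bS_n)\le\mu_2$. Hence $2p$ is simple.

\textit{Part 4.} We have $\mu_m-\kappa>1+\delta^2-\kappa=2\delta(\delta-2p^2q)$. The last factor equals $1/27$ at $p=2/3$ and is increasing on $[2/3,1]$. So Part 2 applies to every $m$. \qed

\section{Proof of Theorem \ref{thm:subg}}\label{appC}

Let $\boldsymbol\varepsilon$ be a permuted block of length $2k$, and put $M_k(\bz)=E\exp(\bz'\boldsymbol\varepsilon)$ for $\bz\in\mathbb R^{2k}$. For $x\ge0$, define $\zeta(x)=(x-1+e^{-x})/3$ and
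\[
G_1(x)=1+x-\zeta(x),\qquad G_2(x)=1+\frac x3+\zeta(x),\qquad G_k(x)=1+\frac{x}{2k-1}\quad(k\ge3).
\]
Note that $\zeta(0)=0$ and $0\le\zeta'\le1/3$. Thus $G_k(0)=1$ and $G_k\ge1$ for all $k$. We first prove two lemmas, one for a single block and one for the average over block lengths.

\begin{lem}\label{lem:block}
Let $k\ge1$, $\bz\in\mathbb R^{2k}$ and $x=\|\bz\|^2/2$. Then $M_k(\bz)\le e^xG_k(x)$.
\end{lem}

\begin{proof}
For $k=1,2$ we compare the coefficients of $x^m/m!$, $m\ge1$, in two power series with constant term $1$. This coefficient is $m$ for $xe^x$, and $(m-1)/3$ for $e^x\zeta(x)$.

\textit{Case $k=1$.} Here $M_1(\bz)=\cosh(z_1-z_2)\le\cosh\sqrt{4x}$. The coefficient for $\cosh\sqrt{4x}$ is $2^m/(2m-1)!!\le2$. The coefficient for $e^xG_1(x)$ is $(2m+4)/3\ge2$.

\textit{Case $k=2$.} Here $M_2(\bz)=\frac13\sum_{r=1}^3\cosh\alpha_r$, where the $\alpha_r$ are the inner products of $\bz$ with
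\[
(1,1,-1,-1),\qquad(1,-1,1,-1),\qquad(1,-1,-1,1).
\]
These vectors are orthogonal and have norm $2$, so $\sum_r\alpha_r^2\le8x$. The function $w\mapsto\cosh\sqrt w-1$ is increasing and superadditive on $[0,\infty)$. Hence
\[
M_2(\bz)\le1+\tfrac13\bigl(\cosh\sqrt{8x}-1\bigr).
\]
The coefficient on the right is $4^m/\{3(2m-1)!!\}$, which equals $4/3$ for $m=1$ and is at most $16/9$ for $m\ge2$. The coefficient for $e^xG_2(x)$ is $(2m+2)/3$, which equals $4/3$ for $m=1$ and is at least $2$ for $m\ge2$.

\textit{Case $k\ge3$.} Put $w_k=4^{-k}\binom{2k}{k}$, $t_j=\tanh^2z_j$ and $t=(2k)^{-1}\sum_jt_j\in[0,1)$. A permuted block is a vector of independent fair signs conditioned to have sum zero, an event of probability $w_k$. Fourier inversion gives
\[
M_k(\bz)=\frac1{2\pi w_k}\int_{-\pi}^{\pi}\prod_{j=1}^{2k}\cosh(z_j+\mathrm i\theta)\,d\theta .
\]
We have $|\cosh(z_j+\mathrm i\theta)|^2=\cosh^2z_j\,(\cos^2\theta+t_j\sin^2\theta)$. Taking absolute values and using the inequality of arithmetic and geometric means, we obtain
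\begin{equation}\label{MJ}
M_k(\bz)\le J(t)\prod_{j=1}^{2k}\cosh z_j,\qquad
J(t)=\frac1{2\pi w_k}\int_{-\pi}^{\pi}(\cos^2\theta+t\sin^2\theta)^k\,d\theta .
\end{equation}
The binomial theorem and the beta integral give
\[
J(t)=\sum_{j=0}^k\beta_jt^j,\qquad \beta_j=\frac{w_jw_{k-j}}{w_k}=\binom kj^2\Big/\binom{2k}{2j}.
\]
By Vandermonde's identity, $\beta_j\le1$. With $\gamma=k/(2k-1)\in(1/2,1)$, we have
\[
\beta_0=1,\qquad\beta_1=\gamma,\qquad\beta_2=\gamma\,\frac{3(k-1)}{2(2k-3)}\le\gamma .
\]

Let $h_j=1+\frac13+\cdots+\frac1{2j-1}$. On $[0,1)$ define
\[
y(t)=(\operatorname{artanh}\sqrt t)^2=\sum_{j\ge1}\frac{h_j}{j}\,t^j,\qquad
\psi(t)=y(t)+\log(1-t)=\sum_{j\ge2}\frac{h_j-1}{j}\,t^j .
\]
The first expansion follows by squaring the series for $\operatorname{artanh}$. Both functions have nonnegative coefficients and are therefore convex. Since $z_j^2=y(t_j)$ and $2\log\cosh z_j=z_j^2-\psi(t_j)$, Jensen's inequality gives
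\begin{equation}\label{jensen}
ky(t)\le x,\qquad\prod_{j=1}^{2k}\cosh z_j\le e^{x-k\psi(t)} .
\end{equation}

We claim that
\begin{equation}\label{claim}
J(t)\le\{1+\gamma y(t)\}\{1+k\psi(t)\}.
\end{equation}
Let $c_j\ge0$ be the coefficient of $t^j$ on the right. It is enough to show $c_j\ge\beta_j$ for $j\le k$. We have $c_0=1$, $c_1=\gamma$ and $c_2=2\gamma/3+k/6\ge\gamma$. For $3\le j\le k$,
\[
c_j\ge\frac{\gamma h_j}{j}+\frac{k(h_j-1)}{j}+\frac{\gamma k(h_{j-1}-1)}{j-1}
\ge\frac{h_j}{2j}+(h_j-1)+\frac{j(h_{j-1}-1)}{2(j-1)} .
\]
Now $h_2=4/3$, $h_3=23/15$, $h_4=176/105$ and $h_5>1.78$. Therefore
\[
c_3\ge\frac{23}{90}+\frac8{15}+\frac14>1,\qquad
c_4\ge\frac{71}{105}+\frac{16}{45}>1,\qquad
c_j\ge0.78+\frac{71}{210}>1\quad(j\ge5),
\]
whenever the index is at most $k$. This proves \eqref{claim}.

Combining \eqref{MJ}, \eqref{jensen} and \eqref{claim} with $1+k\psi\le e^{k\psi}$, we get
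\[
M_k(\bz)\le e^x\{1+\gamma y(t)\}\le e^x(1+\gamma x/k)=e^xG_k(x).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:avg}
If $0\le x_1\le x_2\le\cdots$ is a bounded sequence, then
\[
\sum_{k\ge1}b_ke^{-\delta x_k}G_k(x_k)\le1 .
\]
\end{lem}

\begin{proof}
For $K\ge1$, put
\[
A_K=\sum_{k\ge K}b_k\Bigl(\frac1{2k-1}-\delta\Bigr).
\]
Since $b_k/(2k-1)=\delta f_k$ and $\sum_k f_k=\sum_k b_k=1$, we have $A_1=0$. The factor in parentheses decreases with $k$, so the terms change sign only once, from positive to negative. Hence $A_K\le0$ for every $K$. Also $A_2=-b_1(1-\delta)=-2qb_1$, and $b_2=3pq\,b_1\le b_1$.

Let $H_K(x)=\sum_{k\ge K}b_k\{G_k'(x)-\delta G_k(x)\}$. Using $G_k\ge1$ and $0\le\zeta'\le1/3$, we find
\begin{align*}
H_1(x)&\le A_1+(b_2-b_1)\zeta'(x)\le0,\\
H_2(x)&\le A_2+b_2\zeta'(x)\le-2qb_1+pq\,b_1\le0,\\
H_K(x)&\le A_K\le0\qquad(K\ge3).
\end{align*}
Put $x^*=\sup_kx_k$. For $0\le x<x^*$, monotonicity shows that $\{k:x_k>x\}=\{k:k\ge K(x)\}$ for some $K(x)$. The functions $G_k$ and $G_k'$ are bounded on $[0,x^*]$ uniformly in $k$, so Fubini's theorem gives
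\begin{align*}
\sum_kb_k\{e^{-\delta x_k}G_k(x_k)-1\}
&=\sum_kb_k\int_0^{x_k}e^{-\delta x}\{G_k'(x)-\delta G_k(x)\}\,dx\\
&=\int_0^{x^*}e^{-\delta x}H_{K(x)}(x)\,dx\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subg}]
By continuity we may take $1/2<p<1$. We use induction on $n$, the case of an empty vector being trivial. Given $\bz\in\mathbb R^n$, let $x_k=\frac12\sum_{i\le2k}z_i^2$. This sequence is nondecreasing and bounded.

Condition on the first block having length $2k$. By Theorem \ref{thm:blocks}, the later assignments form an independent copy of the $\BCD(p)$. The induction hypothesis applies to their coefficients $(z_{2k+1},\ldots,z_n)$, which have squared norm $\|\bz\|^2-2x_k$. By Lemma \ref{lem:block} and $2p=1+\delta$,
\begin{align*}
E\exp(\bz'\bT_n)&\le\sum_{k\ge1}b_k\,M_k(z_1,\ldots,z_{2k})\exp(p\|\bz\|^2-2px_k)\\
&\le\exp(p\|\bz\|^2)\sum_{k\ge1}b_ke^{-\delta x_k}G_k(x_k).
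\end{align*}
The last sum is at most $1$ by Lemma \ref{lem:avg}, which completes the induction.

For sharpness, take $\bz=t(\mathbf e_1-\mathbf e_2)$. As $t\to0$,
\[
E\exp(\bz'\bT_n)=q+p\cosh2t=1+p\|\bz\|^2+O(t^4).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:be}}\label{appD}

We use the Berry--Esseen inequality in the following form [Feller (1971), Section XVI.5]. If $X_1,\ldots,X_N$ are independent and centered, with $s^2=\sum_jEX_j^2>0$, then
\[
\sup_x\Bigl|P\Bigl(\sum_jX_j\le x\Bigr)-\Phi(x/s)\Bigr|\le6s^{-3}\sum_jE|X_j|^3 .
\]
Below, $C$ denotes constants that depend only on $p$.

For $I\in\mathcal I$ of length $2k$, write $b_I=b_k$ and let $\chi_I$ be the indicator that $I$ is a block. Let $X_I=\sum_{i\in I}a_i\varepsilon_i$, where $(\varepsilon_i)_{i\in I}$ is a permuted block, and put
\[
\omega_I=EX_I^2=\frac1{|I|-1}\sum_{\substack{i,j\in I\\ i<j}}(a_i-a_j)^2 .
\]
Given the partition $\mathcal B$ into blocks, $W_n$ is a finite sum of independent centered variables distributed as $X_I$, $I\in\mathcal B$. Its conditional variance is $S^2=\sum_I\chi_I\omega_I$.

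\begin{lem}\label{lem:mom}
For $r=2,3,4$ we have $\sum_Ib_IE|X_I|^r\le C\sum_i|d_i|^r$. Moreover, $\Var(S^2)\le C\sum_id_i^4$.
\end{lem}

\begin{proof}
The partial sums of a permuted block of length $2k$ are at most $k$ in absolute value, and the last one is zero. Summation by parts gives $|X_I|\le k\sum_{i\in I}|d_i|$. By H\"older's inequality,
\[
|X_I|^r\le k^r(2k)^{r-1}\sum_{i\in I}|d_i|^r .
\]
Each index lies in at most $k$ intervals of $\mathcal I$ of length $2k$, and $b_k\le(4pq)^k/(2q)$ with $4pq<1$. This proves the first assertion.

Distinct overlapping intervals cannot both be blocks, so their indicators have nonpositive covariance. Suppose instead that $I=\{2s+1,\ldots,2s+2k\}$ precedes $J$, with $2l\ge0$ indices between them. By the renewal property and Lemma \ref{lem:ren},
\[
\operatorname{Cov}(\chi_I,\chi_J)=v_sb_Ib_J(v_l-v_{s+k+l})\le b_Ib_J(v_l-v_\infty).
\]
Let $\Gamma=\sum_{l\ge0}(v_l-v_\infty)<\infty$. Either interval of such a pair is determined by the other one, the gap $l$ and its own length. Using $2\omega_I\omega_J\le\omega_I^2+\omega_J^2$ and $\sum_kb_k=1$, we obtain
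\[
\Var(S^2)\le(1+2\Gamma)\sum_Ib_I\omega_I^2 .
\]
Since $\omega_I^2\le EX_I^4$, the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:be}]
We have $\Var(W_n)=\sum_I\pi_I\omega_I$ and $\pi_I\le b_I$, so Lemma \ref{lem:mom} gives the upper bound in \eqref{varb}. Every pair $\{i,i+1\}$ lies in some $I\in\mathcal I$ of length four, and such an interval has $\pi_I\ge v_\infty b_2=3\delta^3pq$. Keeping only these intervals and the adjacent pairs in $\omega_I$ gives the lower bound.

Rescale the scores so that $\Var(W_n)=ES^2=1$. By \eqref{varb}, $C^{-1}\le\sum_id_i^2\le C$. In particular $\sum_id_i^4\le C\sum_i|d_i|^3$, and it suffices to bound the left-hand side of \eqref{be} by $C\sum_i|d_i|^3$.

Fix $x$ and put $F(w)=\Phi(x/\sqrt w)$. With $\xi=x/\sqrt w$ and $\varphi=\Phi'$,
\[
F'(w)=-\frac{\xi\varphi(\xi)}{2w},\qquad F''(w)=\frac{(3\xi-\xi^3)\varphi(\xi)}{4w^2}.
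\]
Thus $|F'(1)|\le1$, and $F''$ is bounded on $[1/2,\infty)$ uniformly in $x$. Define
\[
\Delta=P(W_n\le x\mid\mathcal B)-\Phi(x)-F'(1)(S^2-1).
\]
On $\{S^2\ge1/2\}$, the Berry--Esseen inequality and Taylor's theorem give
\begin{equation}\label{Delta}
|\Delta|\le C\sum_I\chi_IE|X_I|^3+C(S^2-1)^2 .
\end{equation}
On $\{S^2<1/2\}$ we have $|\Delta|\le2\le8(S^2-1)^2$, so \eqref{Delta} holds there as well. Since $ES^2=1$, we have $E\Delta=P(W_n\le x)-\Phi(x)$. Taking expectations in \eqref{Delta} and applying Lemma \ref{lem:mom} yields
\[
|P(W_n\le x)-\Phi(x)|\le C\sum_i|d_i|^3+C\sum_id_i^4\le C\sum_i|d_i|^3 .
\]
This proves \eqref{be}. The last assertion follows from $\sum_i|d_i|^3\le\max_i|d_i|\sum_id_i^2$.
\end{proof}

\end{document}
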